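\documentclass{elsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\cb}{{\bar c}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\nls}{{NL$\sigma$}}

\begin{document}

\begin{frontmatter}

\title{An exact linear realization of the BRST symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a local model, quartic in the fields, which is exactly
equivalent to QCD in the Curci-Ferrari-Delbourgo-Jarvis gauge with a
Curci-Ferrari mass $m$, and in which the BRST, anti-BRST and supergauge
transformations act linearly on every field. The construction of Tissier
and Wschebor gave such an equivalence for the pure gauge theory, at tree
level and below a heavy mass scale. Here it includes matter and holds at
all momenta and to all orders. We also prove that the mass is
indispensable: no local model with finitely many massive or auxiliary
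fields and a conserved ghost number realizes linearly the BRST symmetry of
a massless nonabelian Yang-Mills theory, even at long distances. The same
obstruction holds for gravity, whose BRST symmetry we linearize for
$m\neq0$ by a change of variables.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A symmetry that acts linearly on the fields is inherited by the effective
action without deformation, and it can be imposed separately on each
vertex. This matters most for functional methods, such as the
nonperturbative renormalization group \cite{Wetterich} and the 2-PI
formalism \cite{CJT}, which add quadratic terms to the action and then
truncate the vertices. The Becchi-Rouet-Stora-Tyutin (BRST) symmetry
\cite{BRS,Tyutin} of Yang-Mills (YM) theory is nonlinear, and both
operations generally break it.

Tissier and Wschebor \cite{TW} proposed a way around this difficulty. Their
model is a massive gauge theory on a superspace with two curved grassmannian
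directions, and BRST is one of the isometries. When the fields of large mass
$M$ are eliminated at tree level, it reduces to pure YM theory in the
Curci-Ferrari-Delbourgo-Jarvis (CFDJ) gauge \cite{CF,DJ} for momenta
\begin{equation}
\label{window}
M\gg p\gg m ,
\end{equation}
where $m$ is a small gluon mass. Loop corrections, matter fields, other
gauges and gravity were left as open problems.

As far as we know, this has remained the only model of its kind. In the
usual superfield approach \cite{BT,DJ,TW08,BD} the superfields obey
nonlinear constraints, the horizontality conditions. In the
$osp(1|2)$-covariant quantization \cite{GLM,GM} the superfields are
unconstrained and transform linearly, but the superantifields, which are
also integrated over, transform nonlinearly. Kondo \cite{Kondo} rewrote the
massive theory in terms of a BRST-invariant vector field, the ghost
transformation remaining quadratic. The BRST-compatible flow equations of
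\cite{AGZ,IIM} are controlled by nonlinear master equations.

In this Letter we determine what can be done about each inequality in
(\ref{window}). The first one can be removed. We give a polynomial model
with linear symmetries whose correlation functions coincide with those of
the Curci-Ferrari (CF) model, that is, of the CFDJ theory with mass $m$.
This holds at all momenta, to all orders and in the presence of quarks. The
second inequality cannot be removed. We prove that at $m=0$ a linear
realization with finitely many fields forces the gauge algebra to be
nilpotent, hence abelian if it is compact.

Sect.~2 explains the strategy on a bosonic example, and Sect.~3 recalls the
CF model. The linear model is constructed, and the equivalence proved, in
Sect.~4. More general gauge theories are treated in Sect.~5 and the massless
case in Sect.~6. Sect.~7 contains our conclusions.

\section{The example of the \nls{} model}

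The $O(N)$ symmetry of the nonlinear $\sigma$ (\nls{}) model can be made
linear in two ways \cite{ZJ}. One may give the radial mode a large mass,
which is the analogue of the construction of \cite{TW}. One may also use a
Lagrange multiplier:
\begin{equation}
S=\frac1{2g^2}\int d^2x\,\big[(\nabla n)^2+i\lambda\,(n^2-1)\big].
\end{equation}
The second action is exactly equivalent to the \nls{} model.

This works for three reasons. The constraint belongs to a linear
representation, so that the multiplier transforms linearly. It is not
redundant, so that the propagator exists. Finally, its solutions are exactly
the desired configurations, and the associated Jacobian is constant.

The horizontality conditions have the first property but not the second.
For each color, the vanishing of the field strength along the two
grassmannian directions gives twelve component equations for five unknowns.
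Our task is to find a finite system of superfield constraints that has all
three properties and is also covariant under supergauge transformations.

\section{The Curci-Ferrari model and its symmetries}

We work in $d$ euclidean dimensions with a compact gauge group. For adjoint
fields of any statistics we write $Y\cdot Z=Y^\alpha Z^\alpha$ and
$[Y,Z]^\alpha=gf^{\alpha\beta\gamma}Y^\beta Z^\gamma$. The matter fields are
called $q$, and $[Y,q]$ denotes the action of $Y$ on them. We assume that
they have a nondegenerate invariant quadratic form $q\cdot q$, positive on
the bosons. This covers all scalars and all Dirac fermions. Let
$\mathcal L_{\rm inv}(A,q)$ be any gauge-invariant Lagrangian, for instance
that of QCD. With $D_\mu=\partial_\mu+[A_\mu,\ \cdot\ ]$, the CF Lagrangian is
\begin{align}
\mathcal L_{\rm CF}={}&\mathcal L_{\rm inv}
+\tfrac12\partial_\mu\cb\cdot D_\mu c+\tfrac12D_\mu\cb\cdot\partial_\mu c
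+ih\cdot\partial_\mu A_\mu+\tfrac\xi2h^2-\tfrac\xi8[\cb,c]^2\nonumber\\
&+m^2\big(\tfrac12A_\mu^2+\xi\,\cb\cdot c\big).
\label{LCF}
\end{align}
The CFDJ gauge is the case $m=0$.

We group the ghosts in an $Sp(2,\mathbb R)$ doublet $(c_1,c_2)=(c,\cb)$ and
set $\epsilon_{12}=\epsilon^{12}=1$. The BRST and anti-BRST transformations
$(s_1,s_2)=(s,\bar s)$ are the odd derivations
\begin{align}
&s_aA_\mu=D_\mu c_a,\qquad s_aq=-[c_a,q],\qquad
s_ac_b=\epsilon_{ab}\,ih-\tfrac12[c_a,c_b],\nonumber\\
&s_a\,ih=m^2c_a+\tfrac12[ih,c_a]-\tfrac1{12}\epsilon^{kl}[[c_a,c_k],c_l].
\label{brst}
\end{align}
The generators $t_{ab}$ of $Sp(2,\mathbb R)$ act on every doublet index,
including that of $s_k$, by $t_{ab}Y_k=\epsilon_{ak}Y_b+\epsilon_{bk}Y_a$.
The ghost number is $-t_{12}$. These five generators form the superalgebra
$osp(1|2)$, with $\{s_a,s_b\}=m^2t_{ab}$ \cite{DS,TW08}. Equivalently,
\begin{equation}
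\label{alg}
s_as_b=\epsilon_{ab}\Sigma+\tfrac12m^2t_{ab},\qquad
\Sigma=\tfrac12\epsilon^{ab}s_as_b .
\end{equation}
On any doublet, $s_1^2Y_2=m^2Y_1$ and $s_2^2Y_1=-m^2Y_2$. On quantities of
zero ghost number, $\Sigma=s_1s_2=-s_2s_1$. It follows that, for a singlet
$Y$ and a doublet $Y_b$,
\begin{equation}
\label{twoid}
s_a\Sigma Y=m^2s_aY,\qquad
\Sigma\,(\epsilon^{ab}s_aY_b)=m^2\epsilon^{ab}s_aY_b .
\end{equation}
For $m\neq0$ we can therefore make an invariant out of any singlet:
\begin{equation}
\label{P}
s_aPY=0,\qquad P=1-\Sigma/m^2 .
\end{equation}
Eqs.~(\ref{twoid}) and (\ref{P}) use only the algebra, and hold in any
realization of it.

The CF Lagrangian is of this form, as is known from its superspace
description \cite{DJ,TW08}. Indeed $\Sigma\mathcal L_{\rm inv}=0$, while
$s_2(\frac12A_\mu^2)=A_\mu\cdot\partial_\mu\cb$ and
$s_2(\cb\cdot c)=ih\cdot\cb$ give
\begin{align*}
\Sigma(\tfrac12A_\mu^2)&=D_\mu c\cdot\partial_\mu\cb
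+A_\mu\cdot\partial_\mu\big(ih-\tfrac12[\cb,c]\big),\\
\Sigma(\cb\cdot c)&=-m^2\cb\cdot c-h^2+\tfrac14[\cb,c]^2 .
\end{align*}
Hence, up to a total derivative,
\begin{equation}
\label{LP}
\mathcal L_{\rm CF}=P\Big[\mathcal L_{\rm inv}
+\tfrac12m^2\big(A_\mu^2+\xi\,\cb\cdot c\big)\Big].
\end{equation}

The model also satisfies four local linear Ward identities, found in
\cite{TW08}. They come from gauge transformations whose parameter is a
superfield. We shall keep these supergauge identities, as is done in
\cite{TW}.

\section{Realizing the symmetry linearly at all scales}

Let $m^2>0$. We now drop the rules (\ref{brst}) and keep only the algebra.
To a field $Y$, which may carry doublet indices, we associate the
\emph{multiplet} of independent fields $(Y,\,s_aY,\,\Sigma Y)$. The
generators $s_a$ act on it through (\ref{alg}) and its consequences
\[
s_1\Sigma=\tfrac12m^2(t_{11}s_2-s_1t_{12}),\qquad
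s_2\Sigma=\tfrac12m^2(s_2t_{12}-t_{22}s_1).
\]
They are thus constant matrices. This is the representation of $osp(1|2)$
induced from the $sp(2)$ representation of $Y$, and the
Poincar\'e-Birkhoff-Witt theorem ensures that its components are
independent. Geometrically, a multiplet is an unconstrained superfield on
the curved superspace $\mathbb R^d\times OSp(1|2)/Sp(2)$ of \cite{TW}, and
$P$ is the normalized integral over the grassmannian coordinates. We shall
only need the algebraic description.

We introduce multiplets for $X=(A_\mu,q)$ and for $c_a$, and define
$ih=\frac12\epsilon^{ab}s_ac_b$. The multiplets of $A_\mu$ and $c_a$ make up
the vector superfield of \cite{TW}. The grassmannian covariant derivatives
and field strengths are
\begin{align}
&\DD_a=s_a+[c_a,\ \cdot\ ], &&\Delta=\tfrac12\epsilon^{ab}\DD_a\DD_b,
\nonumber\\
&\phi_{ab}=s_ac_b+s_bc_a+[c_a,c_b],
&&\eta_k=\tfrac13\epsilon^{ab}\DD_a\phi_{bk},\nonumber\\
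&\psi_a=\big(s_aA_\mu-D_\mu c_a,\ \DD_aq\big),
&&H=\tfrac12\epsilon^{ab}\DD_a\psi_b .
\label{cov}
\end{align}
For $m=0$ such variables are familiar from balanced topological field
theories \cite{DM}.

We add three auxiliary multiplets. They are generated by a commuting adjoint
singlet $\rho$, an anticommuting adjoint doublet $\Omega_a$, and a singlet
$\Lambda$ with the same indices and statistics as $X$. The model is
\begin{align}
S=\int d^dx\ P\Big[\,&\mathcal L_{\rm inv}
+\tfrac12m^2\big(A_\mu^2+\xi\,\cb\cdot c\big)\nonumber\\
&+i\epsilon^{ab}\Omega_a\cdot(\eta_b+\DD_b\rho)+\tfrac12\rho^2\nonumber\\
&+i\Lambda\cdot H+\tfrac12\Lambda\cdot\big(\Lambda-\Delta\Lambda/m^2\big)
\Big].
\label{model}
\end{align}
The terms quadratic in $\rho$ and in $\Lambda$ may be given any positive
coefficients. These drop out of the result, and we have set them to one. The
action is local. Since $P$ now preserves the degree in the fields, it is at
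most quartic whenever $\mathcal L_{\rm inv}$ is.

Let us first check the symmetries. The bracket in (\ref{model}) is a singlet,
so by (\ref{P}) the action is invariant under the linear action of
$osp(1|2)$. The euclidean and color symmetries are manifest, and ghost
conjugation is an element of $Sp(2,\mathbb R)$. A supergauge transformation
has as parameter an external multiplet $(\omega,s_a\omega,\Sigma\omega)$. It
commutes with $s_a$ and is given by
\begin{equation}
\delta_\omega A_\mu=D_\mu\omega,\qquad \delta_\omega c_a=\DD_a\omega,\qquad
\delta_\omega Y=-[\omega,Y]\quad(Y=q,\rho,\Omega_a,\Lambda).
\end{equation}
It is of degree at most one in the fields, and the quantities (\ref{cov})
are covariant under it. The only term of $S$ that is not invariant is
$S_m=\frac12m^2\int P(A_\mu^2+\xi\cb\cdot c)$, and its variation is linear:
\[
\delta_\omega S_m=m^2\int d^dx\ P\big[A_\mu\cdot\partial_\mu\omega
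+\tfrac\xi2(s_2\omega\cdot c+\cb\cdot s_1\omega)\big].
\]
In dimensional regularization the effective action therefore obeys
\begin{equation}
\label{ward}
s_a\Gamma=0,\qquad t_{ab}\Gamma=0,\qquad\delta_\omega(\Gamma-S_m)=0 .
\end{equation}

Our main result is the following. \emph{For every functional $\mathcal O$ of
the multiplets of $A_\mu$, $q$ and $c_a$,}
\begin{equation}
\label{main}
\langle\mathcal O\rangle_S=\langle\mathcal O_{\rm CF}\rangle_{\rm CF},
\end{equation}
\emph{where $\mathcal O_{\rm CF}$ is obtained by evaluating the higher
components of the multiplets with the nonlinear rules (\ref{brst}). In
particular, all correlation functions of $A_\mu$, $q$, $c$, $\cb$ and $h$ are
those of the CF model.} To prove it, we derive the identities satisfied by
the field strengths, take these as integration variables, and integrate over
the auxiliary multiplets.

The definitions (\ref{cov}) and the Jacobi identity give
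\begin{equation}
\label{DD}
\DD_a\DD_b=\epsilon_{ab}\Delta+\tfrac12m^2t_{ab}
+\tfrac12[\phi_{ab},\ \cdot\ ].
\end{equation}
Using $s_1^2c_1=s_1^2A_\mu=0$, one also finds the Bianchi identities
$\DD_1\phi_{11}=0$ and $\DD_1\psi_{1\mu}=-\frac12D_\mu\phi_{11}$. By
$Sp(2,\mathbb R)$ covariance, the totally symmetric part of $\DD_a\phi_{kl}$
vanishes, so that $\DD_a\phi_{kl}=\epsilon_{ak}\eta_l+\epsilon_{al}\eta_k$.
Explicitly,
\begin{equation}
\label{eta}
\eta_1=\DD_1\phi_{12}=-\tfrac12\DD_2\phi_{11},\qquad
\eta_2=\tfrac12\DD_1\phi_{22}=-\DD_2\phi_{12}.
\end{equation}
Each $\DD_a\eta_b$ is thus a multiple of $\DD_a^2$ acting on a component of
$\phi$, and (\ref{DD}) yields
\begin{equation}
\label{Deta}
\DD_a\eta_b=m^2\phi_{ab}+\tfrac14\epsilon^{kl}[\phi_{ak},\phi_{bl}].
\end{equation}
We write $\simeq$ for equality up to terms containing $\phi$, $\eta$ or their
spacetime derivatives. By (\ref{eta}) and (\ref{Deta}), such relations may be
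differentiated with $\DD_a$ or $s_a$. The second Bianchi identity for the
gluon, and (\ref{DD}) for the matter, give $\DD_a\psi_b\simeq\epsilon_{ab}H$.
Hence $\DD_1H\simeq\DD_1^2\psi_2$ and $\DD_2H\simeq-\DD_2^2\psi_1$, that is,
\begin{equation}
\label{DH}
\DD_aH\simeq m^2\psi_a,\qquad \Delta H\simeq m^2H .
\end{equation}
The same computation applied to $\Lambda$ shows that
\begin{equation}
\label{L0}
\DD_a\Lambda_0\simeq0,\qquad\Lambda_0=\Lambda-\Delta\Lambda/m^2 .
\end{equation}

We now take as integration variables
\begin{gather*}
(X,\psi_a,H),\qquad(c_a,h,\phi_{ab},\eta_a),\\
(\rho,\DD_a\rho,\Delta\rho),\qquad
(\Omega_b,\DD_a\Omega_b,\Delta\Omega_b),\qquad
(\Lambda_0,\DD_a\Lambda,\Delta\Lambda).
\end{gather*}
Order the components of the multiplets by their number of $s_a$. Up to terms
built from lower components, $\psi_a=s_aX$, $H=\Sigma X$,
$\phi_{ab}=s_ac_b+s_bc_a$, $\eta_a=\Sigma c_a$, $\DD_aY=s_aY$ and
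$\Delta Y=\Sigma Y$. The change of variables is therefore triangular, followed
by the shift $\Lambda\to\Lambda_0$, and its Jacobian is constant. The
commuting variables of this list are integrated over real values, the
auxiliary ones first. This specifies the contour, and agrees with the usual
choice of a real $h$.

The equations $\phi=\eta=\psi=H=0$ are the horizontality conditions. They
determine all higher components in terms of $X$, $c_a$ and $h$, and they are
stable under $s_a$ by the identities above. The conditions $\psi_a=0$ and
$\phi_{ab}=0$ are the first line of (\ref{brst}). Applying $s_1$ to
$ih\simeq s_1c_2+\frac12[c_1,c_2]$ gives the second line for $a=1$, and
covariance gives it for $a=2$. On this surface $\mathcal O$ thus becomes
$\mathcal O_{\rm CF}$ and, by (\ref{LP}), the first line of (\ref{model})
becomes the CF action. It remains to show that the last two lines produce
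$\delta(\phi)\delta(\eta)\delta(\psi)\delta(H)$ times a nonzero constant.

On a color singlet, $\Sigma$ coincides with $\Delta$. The Leibniz rule then
gives, with $|Y|$ the parity of $Y$,
\begin{equation}
\label{leib}
P(Y\cdot Z)=Y\cdot Z-\frac1{m^2}\Big(\Delta Y\cdot Z
+(-1)^{|Y|}\epsilon^{kl}\DD_kY\cdot\DD_lZ+Y\cdot\Delta Z\Big).
\end{equation}
This is a constant nondegenerate pairing of the covariant components.

Consider the second line of (\ref{model}). It contains no spacetime
derivative, so the integrals can be done point by point. Let
$C_b=\eta_b+\DD_b\rho$. By (\ref{leib}), the multiplet of $\Omega$ produces
$\delta(C_b)\,\delta(\DD_aC_b)\,\delta(\Delta C_b)$. From (\ref{DD}) and
(\ref{Deta}), $\DD_aC_b=\epsilon_{ab}\Delta\rho+G_{ab}$, where $G_{ab}$ is
symmetric and
\begin{align}
G_{11}&=\mathcal M(\rho+\phi_{12})\,\phi_{11},\qquad
G_{22}=\mathcal M(\rho-\phi_{12})\,\phi_{22},\nonumber\\
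G_{12}&=\mathcal M(\rho)\,\phi_{12}+\tfrac14[\phi_{11},\phi_{22}],\qquad
\mathcal M(y)=m^2-\tfrac12\ad y .
\label{G}
\end{align}
Because the gauge group is compact, $\ad y$ is a real antisymmetric matrix.
Hence $\det\mathcal M(y)\geq\det\mathcal M(0)>0$ for all real $y$. The first
two constraints force $\phi_{11}=\phi_{22}=0$, and the third then forces
$\phi_{12}=0$. There is no other solution, however large the fields, and
\begin{equation}
\delta(\DD_aC_b)\propto
\delta(\Delta\rho)\,\delta(\phi)\,[\det\mathcal M(\rho)]^{-3}.
\end{equation}
Next, up to terms linear in $C_b$, (\ref{DD}) gives
$\Delta C_1=-\DD_2G_{11}$ and $\Delta C_2=\DD_1G_{22}$. For $C_b=0$ and
$\phi=0$, Eqs.~(\ref{G}) and (\ref{eta}) reduce these to
$\Delta C_b=2\mathcal M(\rho)\eta_b$. These variables anticommute, so
\begin{equation}
\delta(C_b)\,\delta(\Delta C_b)\propto
\delta(\DD_b\rho)\,\delta(\eta)\,[\det\mathcal M(\rho)]^{2}.
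\end{equation}
Finally, $P(\rho^2)=\rho^2$ when $\DD_a\rho=\Delta\rho=0$. The multiplets of
$\Omega$ and $\rho$ therefore contribute, at each point,
\begin{equation}
\delta(\phi)\,\delta(\eta)\int d\rho\
\frac{e^{-\rho^2/2}}{\det\mathcal M(\rho)} .
\end{equation}
The integral converges, is positive, and depends on no other field.

We may now set $\phi=\eta=0$ in the third line of (\ref{model}). By
(\ref{DH}), (\ref{L0}) and (\ref{leib}), it becomes
\begin{equation}
\label{third}
-\frac i{m^2}\,\Delta\Lambda\cdot H
-i(-1)^{|\Lambda|}\epsilon^{ab}\DD_a\Lambda\cdot\psi_b
+\tfrac12\Lambda_0\cdot\Lambda_0 .
\end{equation}
The integrals over $\Delta\Lambda$ and $\DD_a\Lambda$ give
$\delta(H)\delta(\psi)$, and that over $\Lambda_0$ is a constant Gaussian
integral. Eq.~(\ref{main}) is proved. We have expanded neither in $g$ nor in
the momenta. In particular, the equality holds at each order of the
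dimensionally regularized loop expansion.

The model has a propagator, so that $\Gamma$ and the 2-PI functional are
defined in that expansion. To see this, consider a solution of the linearized
field equations. The equations of $\Omega$ give
$\phi=\eta=\DD_a\rho=\Delta\rho=0$. Those of $\Lambda$ then give
$\psi=H=\Lambda_0=0$, and that of $\rho$ gives $\rho=0$. The fields $X$,
$c_a$, $h$ thus solve the linearized CF equations. If they vanish, the
equations of $\psi$ and $H$ give $\DD_a\Lambda=\Delta\Lambda=0$, and those of
$\phi$, $\eta$, $\DD_a\rho$, $\Delta\rho$ set the multiplet of $\Omega$ to
zero. The Hessian of $S$ is therefore invertible at every momentum, real or
complex, where that of the CF model is. No new pole appears.

In $d=4$ the CF model is multiplicatively renormalizable \cite{deBoer}. By
(\ref{main}), the same renormalizations of the fields and parameters make the
gluon and ghost correlation functions of (\ref{model}) finite. The higher
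components of their multiplets are the composite operators renormalized in
\cite{TW08}.

The evaluation of the auxiliary integrals did not use the form of $S_m$. We
may replace it by $m^2\int Pf$, where $f(A,q,c,\cb)$ is any local
$Sp(2,\mathbb R)$ singlet. This gives an exact linear realization of
$osp(1|2)$ for the gauge-fixing term $-s\bar sf$ with the mass term $m^2f$.
The last identity in (\ref{ward}) is kept whenever $\delta_\omega S_m$ remains
linear.

\section{Extension to other gauge theories}

Chiral fermions and gravity do not fit the assumptions of Sect.~3. For them
we give a weaker, classical result, which needs no additional field.

Consider a theory whose gauge parameters form a Lie algebra with a local,
field-independent bracket. Let it act locally on the fields $X$, measured from
the vacuum, by $\delta_\omega X=R(\omega)+r(\omega)X$. For gravity, $X$ is the
deviation from the flat metric and $\omega$ is a vector field. Set
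$s_aX=\delta_{c_a}X$ and keep the rules (\ref{brst}) for $c_a$ and $h$. The
algebra (\ref{alg}) still holds. On $X$ it is the closure of the gauge
algebra. On $c_a$ and $h$ it follows from the stability of $\phi=\eta=0$, for
which we used only the Jacobi identity. The Lagrangian
$\mathcal L_{\rm inv}+m^2Pf$ defines an invariant action, which is the massive
extension considered in \cite{GLM}.

\emph{For $m\neq0$, the local change of variables}
\begin{equation}
\label{change}
X'=PX,\qquad c'_a=s_a\,ih/m^2,\qquad h'=h
\end{equation}
\emph{is invertible as a formal power series in the fields, and it brings the
BRST and anti-BRST transformations to the linear form}
\begin{equation}
\label{minimal}
s_aX'=0,\qquad s_ac'_b=\epsilon_{ab}\,ih',\qquad s_a\,ih'=m^2c'_a .
\end{equation}
The first relation is (\ref{P}) and the third is a definition. For the
second, $ih$ is a singlet, so $s_ac'_b=\epsilon_{ab}\Sigma\,ih/m^2$. Moreover
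$ih=\frac12\epsilon^{ab}s_ac_b$, so $\Sigma\,ih=m^2ih$ by (\ref{twoid}). The
linear part of (\ref{change}) is $X'=X-R(ih)/m^2$, $c'_a=c_a$, $h'=h$. It has
a local inverse, and iteration inverts (\ref{change}) with local terms at
each order. This proves the statement.

For YM theory $PA_\mu$ is the invariant vector field of \cite{Kondo}, and the
variables $c'_a$ complete the linearization. The result is an explicit,
supersymmetric analogue of the formal linearization of semisimple Lie
algebras of vector fields near a fixed point \cite{Hermann,GS}. In these
variables, however, the action is in general not polynomial and the
supergauge transformations are not linear. The model (\ref{model}) has
neither drawback.

\section{The obstruction in the massless theory}

Both constructions contain $1/m^2$, and the field rescalings of \cite{TW} are
also singular at $m=0$. We now show that no better choice of fields can avoid
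this.

Consider a translation-invariant action for finitely many fields $\Phi$,
stationary at $\Phi=0$, which conserves an integer ghost number. It may be
any formal power series with local vertices. Assume that it is invariant
under an odd transformation $Q$ of ghost number one which is linear in the
fields. We allow $Q$ to contain derivatives, with constant coefficients, and
we do not assume $Q^2=0$.

The fields are divided into light and heavy ones. The light fields have ghost
number $0$ or $\pm1$ and include the ghost $c$. The heavy fields may be
massive or auxiliary; we only require their Hessian to be invertible at zero
momentum. Solving their equations of motion in powers of the light fields and
their derivatives gives an action $S_{\rm eff}$. Inserting this solution in
the variations of the light fields gives a transformation $s_{\rm eff}$.

Let $\mathfrak k$ be a Lie algebra of gauge parameters which are polynomial in
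$x$ and leave the vacuum invariant. These are the constant parameters for an
unbroken YM theory, and the Killing vectors of flat space for gravity.
Consider the configurations in which $c$ lies in $\mathfrak k$, with
anticommuting coefficients, and all other light fields vanish. We assume that
\begin{itemize}
\item[a)] they solve the linearized equations of $S_{\rm eff}$;
\item[b)] on them, $s_{\rm eff}c=-\frac12[c,c]$, and the other light fields
have zero variation.
\end{itemize}
Both properties hold for the massless theory, in the CFDJ gauge and in the
Faddeev-Popov gauges. For YM theory they involve no derivatives, and the ghost
number fixes the number of fields in the terms that contribute. They are thus
unaffected by operators of higher dimension, and any model that reproduces
massless YM theory and its BRST symmetry at long distances satisfies them.

\emph{Under these assumptions the Lie algebra $\mathfrak k$ is nilpotent. More
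precisely, if some commutator
$[\dots[[\omega_0,\omega_1],\omega_2],\dots,\omega_n]$ is nonzero, then
$Q^n\neq0$ and the model contains a field of ghost number $n+1$.}

To prove it, let $V_n$ be the space of polynomial configurations, with
numerical coefficients, of the fields of ghost number $n$. The variation of a
field of ghost number $n$ is linear in those of ghost number $n+1$. As a
matrix of differential operators, $Q$ therefore maps $V_{n+1}$ to $V_n$. We
write the field equations as
\begin{equation}
K\Phi+\tfrac12W(\Phi,\Phi)+\dots=0 .
\end{equation}
The heavy block of $K$ is an invertible matrix plus terms that lower the
degree of polynomials, so it is bijective on polynomials. This has two
consequences. A solution of $K\Phi=0$ is determined by its light components.
Also, $K$ is invertible on $V_n$ for $n\geq2$, since all fields of ghost
number $\pm n$ are then heavy.

Because $Q$ is linear, the field equations transform linearly under it, with
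an operator $\tilde Q$ equal to its transpose up to signs. Each order in the
fields is separately covariant:
\begin{equation}
\label{equiv}
\tilde QKu=\pm KQu,\qquad
\tilde QW(u,v)=\pm W(Qu,v)\pm W(u,Qv).
\end{equation}
Here and below, the signs depend only on parities and play no role.

By a), each $\omega\in\mathfrak k$ defines a solution $e(\omega)\in V_1$ of
$Ke(\omega)=0$ whose only nonzero light component is $c=\omega$. By
(\ref{equiv}), $Qe(\omega)$ is also annihilated by $K$. Its light components
are given by the linear part of $s_{\rm eff}$, and they vanish by b). Hence
\begin{equation}
\label{Qe}
Qe(\omega)=0 .
\end{equation}
For $n\geq1$, define $B_\omega:V_n\to V_{n+1}$ by
$B_\omega u=K^{-1}W(u,e(\omega))$. Eqs.~(\ref{equiv}) and (\ref{Qe}) give
\begin{equation}
\label{KQB}
KQB_\omega u=\pm W(Qu,e(\omega)).
\end{equation}
For $u\in V_n$ with $n\geq2$ we can invert $K$ and obtain
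\begin{equation}
\label{QB}
QB_\omega u=\pm B_\omega Qu .
\end{equation}
For $u=e(\omega')$, instead, (\ref{KQB}) says that $QB_\omega e(\omega')$ is
annihilated by $K$. To find its light components, take
$c=\lambda'\omega'+\lambda\omega$ with $\lambda$ and $\lambda'$ anticommuting.
The second-order part of the solution for the heavy fields is
$\pm\lambda'\lambda\,B_\omega e(\omega')$. The second-order part of
$s_{\rm eff}$ consists of the light components of its image by $Q$. By b), the
only nonzero one is $-\frac12[c,c]=-\lambda'\lambda\,[\omega',\omega]$.
Therefore
\begin{equation}
\label{key}
e([\omega',\omega])=\pm QB_\omega e(\omega').
\end{equation}
We now iterate (\ref{key}) and move all factors of $Q$ to the left with
(\ref{QB}). This is allowed because each $Q$ acts on a configuration of ghost
number at least two. The result is
\begin{equation}
e\big([\dots[\omega_0,\omega_1],\dots,\omega_n]\big)
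=\pm Q^nB_{\omega_n}\cdots B_{\omega_1}e(\omega_0).
\end{equation}
The map $e$ is injective, and $B_{\omega_n}\cdots B_{\omega_1}e(\omega_0)$
belongs to $V_{n+1}$. A nonzero commutator thus requires $Q^n\neq0$ and
$V_{n+1}\neq0$. With finitely many fields, $V_{n+1}=0$ for large $n$, and the
proof is complete.

A compact Lie algebra is nilpotent only if it is abelian, in which case
(\ref{brst}) is already linear in the gauge and ghost sector. The euclidean
algebra is not nilpotent for $d\geq2$, since repeated commutators of a rotation
with a translation in its plane never vanish. Massless nonabelian YM theory and
gravity around flat space therefore have no linear realization of this kind.
The CF model escapes the argument through the term $m^2c$ in $s\,ih$, which
invalidates (\ref{Qe}).

\section{Conclusions and perspectives}

The BRST symmetry of the nonabelian theory (\ref{LCF}) can be realized
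linearly, with finitely many local fields, if and only if the Curci-Ferrari
mass is nonzero. When it is, the model (\ref{model}) does so exactly, with a
quartic action for QCD and with linear supergauge identities. The mass can be
as small as one wishes. By (\ref{main}), the limit $m\to0$ of the correlation
functions is the same as in the CF model, although Sect.~6 shows that it
cannot be taken in a linearly invariant action.

For functional methods, any quadratic term of the form
$\int P[Y\cdot R(-\partial^2)Y]$ can be added for each multiplet, doublet
indices being contracted with $\epsilon^{ab}$. It preserves the first two
identities in (\ref{ward}) for every kernel $R$. At $R=0$ one recovers the CF
model, with no heavy mass to send to infinity.

Two questions are not answered here. As in \cite{TW}, a momentum-dependent
kernel modifies the supergauge identity, and its flow remains to be
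controlled. We have also not classified the divergences of vertices with
external auxiliary legs. They do not affect (\ref{main}), but they would be
needed for a renormalized truncation of the full effective action.

\end{document}
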